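\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,bbm,enumerate}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\id}{\mathbbm{1}}
\newcommand{\tp}{{\mathsf t}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\two}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Res}{Res}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Quantum Adler type operators]{The quantum Adler identity and Lax operators for the quantum affine $W$-algebras of $\mf{gl}_N$}
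\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the vertex algebra analogue of the Adler identity. It is a closed formula for all operator product expansions between the coefficients of a matrix pseudodifferential operator. It becomes the Adler identity in the classical limit and the Yangian identity in the Zhu algebra. We construct generalized quasideterminants over a vertex algebra and prove that they preserve this identity. For every nilpotent $f$ and all levels $k$ but two, we obtain a Lax operator over $W^k(\mf{gl}_N,f)$ which satisfies the identity and quantizes the operator of De Sole, Kac and Valeri. We also compute all structure constants of the scalar and matrix $W_{1+\infty}$ algebras, in the bilocal form conjectured by Proch\'azka and by Eberhardt and Proch\'azka.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $W$-algebra of a reductive Lie algebra $\mf g$ and a nilpotent element $f$ comes in four versions: classical or quantum, finite or affine (see \cite{Val21}). The quantum affine one is the vertex algebra $W^k(\mf g,f)$ of \cite{FF90,KRW03}. The other three are obtained from it by passing to the classical limit and to the Zhu algebra.

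For $\mf g=\mf{gl}_N$, De Sole, Kac and Valeri \cite{DSKV16b} attached to the classical affine $W$-algebra a matrix pseudodifferential operator $L_1(\partial)$. The brackets of its coefficients are given by one formula, the Adler identity \cite{DSKV15}. The reason is that $L_1(\partial)$ is a generalized quasideterminant, and quasideterminants preserve that identity \cite{DSKV16a}. A parallel theory for quantum finite $W$-algebras, based on the Yangian identity, followed in \cite{DSKV18}.

For vertex algebras two things were missing. The first is the identity. Even for principal $f$, where the Miura operator of Fateev and Lukyanov \cite{FL88} provides generators, a closed formula for their operator product expansions (OPE) was, to our knowledge, only conjectured \cite{Pro15}. The same holds for rectangular $f$ \cite{AM17,EP19}. The second is a notion of inverse, since the normally ordered product is not associative. This paper provides both, and uses them to construct the quantum Lax operator for arbitrary $f$.

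\subsection{The quantum Adler identity}

Recall that a matrix pseudodifferential operator $A(\partial)$ over a Poisson vertex algebra is of Adler type if
\begin{equation}\label{eq:adler}
\begin{split}
\{A_{ij}(z)_\lambda A_{hk}(w)\}
&=A_{hj}(w+\lambda+\partial)(z-w-\lambda-\partial)^{-1}(A_{ik})^*(\lambda-z)\\
&\quad-A_{hj}(z)(z-w-\lambda-\partial)^{-1}A_{ik}(w).
\end{split}
\end{equation}
Now let $A(\partial)=\sum_{n\geq0}A_n\partial^{\nu-n}$, where $\nu\in\mb C$ and the $A_n$ are matrices over a vertex algebra. Let $P$ be the flip of two tensor factors, let $\sigma$ exchange $z$ and $w$, and put
$$
\nabla_1=z+\partial_x-\frac{\hbar P\sigma}{x},\qquad
\nabla_2=w-\partial_x+\frac{\hbar P\sigma}{x}.
$$
We say that $A$ is of \emph{$\hbar$-Adler type} if
\begin{equation}\label{eq:qadler}
\Res_x\,e^{\lambda x}\sum_{a,b\geq0}\big(Y(A_a,x)\otimes A_b\big)\,
\big(\nabla_1^{\nu-a}\nabla_2^{\nu-b}1\big)=0 .
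\end{equation}
The coefficient of $z^{\nu-m}w^{\nu-n}$ in $\nabla_1^{\nu-a}\nabla_2^{\nu-b}1$ is a polynomial in the integer $\nu\geq a,b$, and this defines it for complex $\nu$.

Identity \eqref{eq:qadler} determines all the OPE between the entries of the $A_n$ (Theorem \ref{thm:ope}). It is preserved by products (Theorem \ref{thm:prod}), so it holds for all Miura operators. Its term of order $\hbar$ is \eqref{eq:adler}, and for monic $A$ it implies the Yangian identity in the Zhu algebra (Section \ref{sec:limits}).

\subsection{Quantum quasideterminants}

To a monic $N\times N$ operator $A$ of $\hbar$-Adler type and order $\nu$ we attach, by an explicit recursion, a monic operator $A^\vee$. It is a quantization of $\pm(A^{-1})^*$. Our main structural result, Theorem \ref{thm:dual}, says that $A^\vee$ is of $\hbar'$-Adler type and order $\nu'$, where
\begin{equation}\label{eq:par}
\frac1\hbar+\frac1{\hbar'}=-N,\qquad \frac{\nu}{\hbar}=\frac{\nu'}{\hbar'},
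\end{equation}
and that $A^{\vee\vee}=A$. Consequently the quantum quasideterminant
$$
|A|_{IJ}=(I^\tp A^\vee J^\tp)^\vee,
$$
which replaces $(JA^{-1}I)^{-1}$, again satisfies \eqref{eq:qadler}, with a shifted parameter.

\subsection{Lax operators for $W$-algebras}

Let $p_1$ be the size of the largest Jordan block of $f\in\mf{gl}_N$, and let $r_1$ be its multiplicity. Theorem \ref{thm:W} gives, for every $k\neq-N,\,r_1-N$, a monic $r_1\times r_1$ operator $L(\partial)$ over $W^k(\mf{gl}_N,f)$, of $\hbar$-Adler type and order $\nu$, with
\begin{equation}\label{eq:parW}
\hbar=\frac1{k+N-r_1},\qquad \nu=p_1-\frac{N-r_1p_1}{k+N-r_1}.
\end{equation}
Its classical limit is $(-1)^{p_1-1}L_1(\partial)$. Thus the order of the Lax operator receives a quantum correction unless $f$ is rectangular. As in the classical case, the coefficients of $L(\partial)$ need not generate the whole $W$-algebra. We do not discuss quantum Hamiltonians here.

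\subsection{Related work}

The two-parameter algebra $W_\infty$ was constructed by Linshaw \cite{Lin21}, and its matrix version by Gaiotto, Rap\v c\'ak and Zhou \cite{GRZ23}. Proch\'azka \cite{Pro19} observed that products of Miura operators at different points produce Calogero Hamiltonians, and this was developed in \cite{GR22,GRZ23}. Our definition starts from that observation and turns it into a condition on an arbitrary operator over an arbitrary vertex algebra.

The symmetry \eqref{eq:par} of the parameters of matrix $W_\infty$ is known \cite{EP19,GRZ23}. Pseudodifferential Miura operators with the dual parameter appear in \cite{PR19,Rap20,GRZ23}, and the operator $G$ of Section \ref{sec:aff} is of this kind. The Darboux operators of Section \ref{sec:dual} are modelled on those of deformed Calogero--Moser systems \cite{CFV98}.

For non-rectangular $f$, Creutzig and Linshaw \cite{CL22} related cosets of hook type $W$-algebras to $W_\infty$, and Ueda \cite{Ued23,Ued24} mapped affine Yangians to the mode algebras of $W^k(\mf{gl}_N,f)$. The new points here are the identity \eqref{eq:qadler}, the explicit inversion formula valid in any vertex algebra, and the operator $L(\partial)$ for all $f$.

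\section{Matrix pseudodifferential operators of $\hbar$-Adler type}

The base field is $\mb C$, and ``irrational'' means ``in $\mb C\setminus\mb Q$''. In a vertex algebra $V$ we write $1$ for the vacuum, $T$ for the translation operator, $Y(a,x)=\sum a_{(n)}x^{-n-1}$ and $[a_\lambda b]=\Res_xe^{\lambda x}Y(a,x)b$. We put $(t)_n=t(t+1)\cdots(t+n-1)$.

\subsection{Two-point operators}

An \emph{operator of order $\nu$ over $V$} is a series $A=\sum_{n\geq0}A_n\partial^{\nu-n}$ with $A_n\in\Mat_{M\times N}V$. Its symbol is $A(z)=\sum A_nz^{\nu-n}$. It is \emph{monic} if $M=N$ and $A_0=\id$. If $A$ is an operator over $V$ and $A'$ is one over $V'$, the rule $\partial^t\circ a=\sum_j\binom tj(T^ja)\partial^{t-j}$ defines $AA'$ over $V\otimes V'$.

Let $x=x_1-x_2$ and $\partial_i=\partial/\partial x_i$. We shall use series
$$
\sum_{m,n\geq0}f_{mn}\partial_1^{a-m}\partial_2^{b-n},\qquad f_{mn}\in E[[x_1,x_2]][x^{-1}],
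$$
where $E$ is a vector space. Such a series, or a coefficient of it, is \emph{regular} if it has no pole at $x=0$. Series with values in $E$ and $E'$ can be composed, and the result has values in $E\otimes E'$.

For $a,b\in V$ let $\two ab=e^{x_2T}Y(a,x)b$. Its expansion for $|x_1|>|x_2|$ is $Y(a,x_1)Y(b,x_2)1$. For operators $A,B$ over $V$ of orders $\nu,\nu'$ put
$$
\two AB=\sum_{m,n}\two{A_m}{B_n}\,\partial_1^{\nu-m}\partial_2^{\nu'-n},
$$
with the Kronecker product on matrices. Let $s$ exchange $x_1$ and $x_2$; it does not act on matrices. Translation covariance and locality give
\begin{equation}\label{eq:two}
\two{AA'}{BB'}=\two AB\two{A'}{B'},\qquad s\two ABs=P\two BAP .
\end{equation}
We call $X$ \emph{symmetric} if $sXs=PXP$. Thus $\two AA$ is symmetric.

\subsection{Complex powers of Dunkl operators}

The Dunkl operators \cite{Dun89}
$$
y_1=\partial_1+\hbar x^{-1}s,\qquad y_2=\partial_2-\hbar x^{-1}s
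$$
satisfy $sy_1=y_2s$ and
$$
H:=y_1y_2=y_2y_1=\Box+gx^{-2},\qquad \Box=\partial_1\partial_2,\quad g=\hbar(\hbar+s).
$$
For $\nu\in\mb C$ define
\begin{equation}\label{eq:H}
H^\nu=\sum_{n\geq0}\binom\nu n\pi_n\;x^{-n}\,\Box^{\nu-n}\circ x^{-n},
\qquad \pi_n=\prod_{j=0}^{n-1}\big(g-j(j+1)\big).
\end{equation}
Each term commutes with $s$.

\begin{lemma}\label{lem:H}
$H\circ H^\nu=H^{\nu+1}$. In particular, for $\nu\in\mb Z_+$, \eqref{eq:H} is the $\nu$-th power of $H$.
\end{lemma}
\begin{proof}
Both sides are polynomial in $\nu$, so we may assume $\nu\notin\mb Z$. Let $R_{m,n}=x^{-n}\Box^mx^{-n}$ and $U_{m,n}=x^{-n-1}\Box^mx^{1-n}$. From
\begin{gather*}
\Box x^{-n}=x^{-n}\Box+nx^{-n-1}(\partial_1-\partial_2)-n(n+1)x^{-n-2},\\
(m+1)(\partial_1-\partial_2)\Box^m=[x,\Box^{m+1}]
\end{gather*}
we get
$$
HR_{m,n}=\frac{m+n+1}{m+1}R_{m+1,n}-\frac n{m+1}U_{m+1,n}+\big(g-n(n+1)\big)U_{m,n+1}.
$$
Put $m=\nu-n$, multiply by $\binom\nu n\pi_n$ and sum over $n$. The last term for $n$ cancels the middle term for $n+1$, and the first terms add up to $H^{\nu+1}$.
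\end{proof}

For $a-b\in\mb Z$ let $y_1^ay_2^b=y_1^{a-t}y_2^{b-t}H^t$, where $a-t,b-t\in\mb Z_+$. By Lemma \ref{lem:H} this does not depend on $t$. For matrix valued series $Z_0,Z_1$ we write
$$
\fl{Z_0+Z_1s}=Z_0+Z_1P .
$$
The operator $y_1^{\nu-a}y_2^{\nu-b}=y_1^by_2^aH^{\nu-a-b}$, where $a,b\in\mb Z_+$, is homogeneous and has order at most $\nu$ in each variable. Hence
\begin{equation}\label{eq:C}
\fl{y_1^{\nu-a}y_2^{\nu-b}}=\sum_{m,n\geq0}C^{ab}_{mn}\,x^{a+b-m-n}\,\partial_1^{\nu-m}\partial_2^{\nu-n},
\qquad C^{ab}_{mn}\in\mb C[\nu,\hbar P].
\end{equation}
Here $C^{ab}_{ab}=1$, and all other entries vanish unless $m+n>a+b$. We denote by $(D^{ab}_{mn})$ the inverse of this unitriangular matrix.

It follows that every matrix valued series $X=\sum f_{mn}\partial_1^{\nu-m}\partial_2^{\nu-n}$ can be written uniquely as
$$
X=\Big\lfloor\sum_{m,n\geq0}F_{mn}\,y_1^{\nu-m}y_2^{\nu-n}\Big\rfloor .
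$$
We call $\sum F_{mn}z^{\nu-m}w^{\nu-n}$ the \emph{Dunkl symbol} of $X$, and we say that $X$ is \emph{$\hbar$-regular} if all $F_{mn}$ are regular. Neither notion changes if $X$ is regarded as a series of order $\nu+1$.

\begin{lemma}\label{lem:closed}
If $X$ and $X'$ are $\hbar$-regular and $X'$ is symmetric, then $XX'$ is $\hbar$-regular.
\end{lemma}
\begin{proof}
Let $X=\fl Z$ and $X'=\fl{Z'}$ be the above expansions, and write $Z=Z_0+Z_1s$. The difference $Z'-X'$ is a left multiple of $s-P$, and $\fl{\cdot}$ kills all such multiples. Therefore
$$
\fl{ZZ'}=\fl{ZX'}=Z_0X'+Z_1(PX'P)P=XX'.
$$
For regular $F$ the commutator $[y_i,F]=\partial_i(F)\pm\hbar x^{-1}(sFs-F)s$ has regular coefficients. So, for integers $\nu\geq m,n$, the operator $y_1^{\nu-m}y_2^{\nu-n}\circ F$ is a combination of the $y_1^{\nu-a}y_2^{\nu-b}$ and $y_1^{\nu-a}y_2^{\nu-b}s$ with regular coefficients. These coefficients are polynomial in $\nu$, so they are regular for all $\nu$. By the same interpolation, exponents add when monomials in $y_1,y_2$ are multiplied. Thus $ZZ'$ is a sum of terms $F\,y_1^ay_2^b$ and $F\,y_1^ay_2^bs$ with regular $F$. It remains to note that $\fl{Fy_1^ay_2^bs}=\fl{FP\,y_1^ay_2^b}$.
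\end{proof}

\subsection{The identity}

\begin{definition}
An operator $A$ over $V$ is of \emph{$\hbar$-Adler type} if $\two AA$ is $\hbar$-regular.
\end{definition}

\begin{theorem}\label{thm:ope}
For an operator $A$ of order $\nu$ the following are equivalent:
\begin{enumerate}[(a)]
\item $A$ is of $\hbar$-Adler type;
\item for all $m,n\geq0$ we have, modulo regular terms,
\begin{equation}\label{eq:ope}
\two{A_m}{A_n}\equiv-\sum_{a+b<m+n}\frac{\two{A_a}{A_b}\,D^{ab}_{mn}}{(x_1-x_2)^{m+n-a-b}};
\end{equation}
\item identity \eqref{eq:qadler} holds.
\end{enumerate}
\end{theorem}
\begin{proof}
The difference of the two sides of \eqref{eq:ope} is the coefficient $F_{mn}$ of the Dunkl symbol of $\two AA$. So (a) and (b) are equivalent. Since $\partial_1=y_1-\hbar x^{-1}s$, we have
$$
\partial_1\circ Fy_1^ay_2^b=\partial_1(F)y_1^ay_2^b+Fy_1^{a+1}y_2^b-\hbar x^{-1}Fy_1^by_2^as .
$$
Thus left multiplication by $\partial_1$ acts as $\nabla_1$ on Dunkl symbols with coefficients in $\mb C[x^{-1},P]$. Likewise $\partial_2$ acts as $\nabla_2$. Hence
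\begin{equation}\label{eq:D}
\nabla_1^{\nu-a}\nabla_2^{\nu-b}1=\sum_{m,n}D^{ab}_{mn}\,x^{a+b-m-n}z^{\nu-m}w^{\nu-n},
\end{equation}
and \eqref{eq:qadler} says that no $F_{mn}$ has a pole.
\end{proof}

\begin{theorem}\label{thm:prod}
Let $A$ and $A'$ be of $\hbar$-Adler type over $V$ and $V'$. Then $AA'$ is of $\hbar$-Adler type over $V\otimes V'$. For constant matrices $I,J$, the operator $JAI$ is of $\hbar$-Adler type.
\end{theorem}
\begin{proof}
The first claim follows from \eqref{eq:two} and Lemma \ref{lem:closed}. The second is a special case, because a constant matrix is of $\hbar$-Adler type over $\mb C$.
\end{proof}

\begin{example}\label{ex:A}
Let $V^k$ be the universal affine vertex algebra of $\mf{gl}_N$ with
$$
[a_\lambda b]=[a,b]+\big(k\tr(ab)+\tr a\tr b\big)\lambda .
$$
Let $Q\in\Mat_{N\times N}V^k$ have the current $E_{ji}$ in position $(i,j)$. Then
\begin{equation}\label{eq:aQ}
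[a_\lambda Q]=Qa-aQ+(ka+\tr a)\lambda .
\end{equation}
With $Q_1=e^{x_1T}Q\otimes\id$ and $Q_2=\id\otimes e^{x_2T}Q$, this means that
$$
F=\two QQ-(Q_2-Q_1)Px^{-1}-(kP+1)x^{-2}
$$
is regular. For $\hbar=1/k$ and $A=\partial+\hbar Q$ we have
$$
\two AA=\fl{y_1y_2+\hbar Q_2y_1+\hbar Q_1y_2+\hbar^2F}.
$$
So $A$ is of $\hbar$-Adler type. By Theorem \ref{thm:prod}, so is the \emph{Miura operator}
\begin{equation}\label{eq:miura}
(\partial+\hbar Q^{(1)})\cdots(\partial+\hbar Q^{(n)})\quad\text{over }(V^k)^{\otimes n}.
\end{equation}
\end{example}

\subsection{The universal operator}

Let $\mc U$ be the vertex algebra over $R=\mb C[\nu,\hbar^{\pm1}]$ generated by the entries of $N\times N$ matrices $A_n$, $n\geq1$, with relations \eqref{eq:ope}, where $A_0=\id$. The relations bound the order of the pole of $\two{A_m}{A_n}$ by $m+n$, so $\mc U$ is a quotient of a free vertex algebra \cite{Roi02}. It is graded, with $A_n$ of weight $n$. A monic operator of $\hbar$-Adler type over $V$, with $\hbar\neq0$, defines a homomorphism $\mc U\to V$ which specializes $\nu$ and $\hbar$. The homomorphisms defined by \eqref{eq:miura} with $n\geq1$ and irrational $k$ will be called \emph{Miura maps}.

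\begin{proposition}\label{prop:U}
The ordered monomials in the negative modes of the generators, applied to $1$, form an $R$-basis of $\mc U$. An element of $\mc U$ killed by all Miura maps is zero.
\end{proposition}
\begin{proof}
Give degree $n$ to every mode of an entry of $A_n$. By \eqref{eq:ope}, the commutator of two such modes is a locally finite sum of products of modes of smaller total degree. So modes can be reordered modulo terms of lower degree, and the ordered monomials span $\mc U$.

For the PBW filtration of $(V^k)^{\otimes n}$, the leading term of the coefficient $A_m$ of \eqref{eq:miura} is $\hbar^me_m$, where $e_m=\sum_{i_1<\dots<i_m}Q^{(i_1)}\cdots Q^{(i_m)}$. The map $(Q^{(i)})_{i\le n}\mapsto(e_m)_{m\le n}$ has invertible differential at a tuple of distinct scalar matrices, by Lagrange interpolation. So the entries of $e_1,\dots,e_n$ and all their derivatives are algebraically independent. Hence the ordered monomials of weight at most $n$ have linearly independent images in $(V^k)^{\otimes n}$.

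If a combination of ordered monomials is killed by all Miura maps, its coefficients therefore vanish at $(\nu,\hbar)=(n,1/k)$ for all large $n$ and all irrational $k$. So they are zero.
\end{proof}

Thus $\mc U$ is the matrix $W_{1+\infty}$ algebra, and \eqref{eq:ope} is a presentation of it.

\subsection{The classical limit and the Zhu algebra}\label{sec:limits}

\begin{proposition}
Let $V$ be a vertex algebra which is free over the local ring of $\mb C[\hbar]$ at $0$ and commutative modulo $\hbar$. Let $A$ be of $\hbar$-Adler type over $V$, with order congruent to an integer modulo $\hbar$. Then the image of $A$ in $V/\hbar V$ satisfies \eqref{eq:adler} for the bracket $\hbar^{-1}[\cdot\,_\lambda\,\cdot]$.
\end{proposition}
\begin{proof}
Summing two geometric progressions, we find
$$
\nabla_1^a\nabla_2^b1=z^aw^b-\hbar P\,\frac{(z+\partial_x)^a(w-\partial_x)^b-w^az^b}{z-w+\partial_x}\,x^{-1}+O(\hbar^2)
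$$
for $a,b\in\mb Z_+$, and then for all $a\equiv b\bmod\mb Z$ by interpolation. Modulo $\hbar$ we have $Y(u,x)v=(e^{xT}u)v$, so that
$\Res_xe^{\lambda x}Y(u,x)v\;\partial_x^jx^{-1}=v(-\lambda-T)^ju$.
The entry $(ih),(jk)$ of $(A\otimes A)P$ is $A_{ik}\otimes A_{hj}$. Substituting in \eqref{eq:qadler} gives \eqref{eq:adler}.
\end{proof}

\begin{proposition}\label{prop:zhu}
Let $V$ be graded, and let $A$ be monic of $\hbar$-Adler type, with $\hbar\ne0$ and $A_n$ of weight $n$. Then the series $Z(u)=\sum_n[A_n]/(u)_n$ over the Zhu algebra of $V$ satisfies
$$
(u-v+\hbar P)Z_1(u)Z_2(v)=Z_2(v)Z_1(u)(u-v+\hbar P).
$$
\end{proposition}
\begin{proof}
We may take $V=\mc U$. Its Zhu algebra is spanned by the ordered monomials in the entries of the $[A_n]$. As in Proposition \ref{prop:U}, those of weight at most $n$ are independent in $U(\mf{gl}_N)^{\otimes n}$. So it suffices to treat \eqref{eq:miura}. On the top component of a module its field acts as
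$\sum_m[A_m]x^{-m}\partial_x^{n-m}=\prod_i(\partial_x+\hbar Q^{(i)}/x)$.
Applying this to $x^{u+n-1}$ gives $Z(u)=\prod_{i}\big(\id+\hbar Q^{(i)}/(u+i-1)\big)$. This is a product of evaluation solutions of the Yangian identity with commuting entries.
\end{proof}

\section{Dual operators and generalized quasideterminants}\label{sec:dual}

\subsection{Dual operators}

Assume $\hbar\neq0$ and $1+N\hbar\neq0$. Put
$$
\gamma=-\frac1{1+N\hbar},\qquad \hbar'=\gamma\hbar,\qquad \nu'=\gamma\nu ,
$$
in agreement with \eqref{eq:par}. Let $\Omega=\sum E_{ij}\otimes E_{ij}=N\Pi$, so that $\Pi$ is the projection on the line spanned by $\sum e_i\otimes e_i$. Define
$$
\delta=\hbar^{-1}\partial_1-\hbar'^{-1}\partial_2,\qquad K^\pm=\delta\pm\Omega x^{-1}.
$$
Since $[\delta,x]=-N$, we have $K^-K^+=\delta^2$. Let $\mc M$ be the class of series $X$ such that $K^-XK^+$ is regular.

\begin{definition}
Let $A$ be a monic $N\times N$ operator of order $\nu$ over $V$. A monic $N\times N$ operator $B$ of order $\nu'$ over $V$ is \emph{$\hbar$-dual} to $A$ if $\two AB\in\mc M$.
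\end{definition}

\begin{lemma}\label{lem:dual}
\begin{enumerate}[(a)]
\item $\mc M$ is closed under composition. In particular, if $B$ is $\hbar$-dual to $A$ over $V$ and $B'$ is $\hbar$-dual to $A'$ over $V'$, then $BB'$ is $\hbar$-dual to $AA'$.
\item If $B$ is $\hbar$-dual to $A$, then $A$ is $\hbar'$-dual to $B$.
\item If $X\in\mc M$ and $\Lambda=1-\Pi+x\Pi$, then $\Lambda XK^+$ is regular.
\end{enumerate}
\end{lemma}
\begin{proof}
Enlarge our class of series by letting the order in $\partial_1$ of the coefficient of $\partial_2^{b-n}$ depend on $n$. Composition is still defined. Now $\delta$ and $K^\pm$ are invertible, $\delta^{-1}$ is regular, and $K^+\delta^{-2}K^-=1$. Claim (a) follows from
$$
K^-XX'K^+=(K^-XK^+)\,\delta^{-2}\,(K^-X'K^+)
$$
and \eqref{eq:two}. Claim (c) follows from $\Lambda XK^+=(\Lambda K^+)\delta^{-2}(K^-XK^+)$, since $\Lambda K^+=\Lambda\delta+\Omega$. Finally, conjugation by $sP$ takes $\two AB$ to $\two BA$, and takes $K^\pm$ to minus the operators $K^\pm$ for $\hbar'$. This proves (b).
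\end{proof}

\subsection{A formula for the dual}

Let $A,B$ be monic of orders $\nu,\nu'$. Put $\Theta=\partial_w-\partial_z$ and
$$
X_j=A(z)_{(-j-1)}B(w)^\tp,\qquad S=\sum_{j\geq0}\Theta^jX_j ,
$$
where $X_j$ is a matrix product. Consider the equations
\begin{equation}\label{eq:rec}
S\big|_{w=\gamma z}\text{ is a scalar matrix},\qquad
\tr\big(\Theta S+X_{-1}\big)\big|_{w=\gamma z}=0 .
\end{equation}
The substitution is made in each homogeneous component, after removing the factor $z^\nu w^{\nu'}$. These components are finite sums.

In the first equation, the component of degree $\nu+\nu'-n$ is $\gamma^{-n}B_n^\tp$ plus terms involving only $B_m$ with $m<n$. In the second equation, the component of degree $\nu+\nu'-n-1$ is
\begin{equation}\label{eq:lead}
-n\gamma^{-n-1}\tr B_n+\tr\big({A_1}_{(0)}B_n^\tp\big)
\end{equation}
plus terms of the same kind. Here we used $\nu'=\gamma\nu$. If the second summand of \eqref{eq:lead} is dropped, then \eqref{eq:rec} determines first the traceless part and then the trace of $B_n$.

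\begin{definition}
$A^\vee$ is the operator $B$ defined by \eqref{eq:rec}, with the second summand of \eqref{eq:lead} dropped.
\end{definition}

The coefficients of $A^\vee$ are universal expressions in those of $A$, with scalars in $\mb C[\nu,\gamma^{\pm1}]$. In particular $A\mapsto A^\vee$ commutes with homomorphisms of vertex algebras. For example, $A^\vee_1=-\gamma(A_1^\tp+\hbar'\tr A_1)$.

\begin{proposition}\label{prop:unique}
\begin{enumerate}[(a)]
\item If $B$ is $\hbar$-dual to $A$, then $B=A^\vee$.
\item If $V$ is commutative, $\nu\in\mb Z$ and $\gamma=-1$, then $A^\vee=(-1)^\nu(A^{-1})^*$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Let $X=\two AB$. By Lemma \ref{lem:dual}(c), $\Lambda X(\delta+Nx^{-1})\Pi$ is regular. The symbol of $\Lambda X\delta$ vanishes on $w=\gamma z$. The symbol of $X\circ x^{-1}$ is $\sum_{l\geq0}x^{-l-1}\Theta^lX(z,w)$. At $x_2=0$, the vector $X(z,w)\sum e_i\otimes e_i$, viewed as a matrix, is $\sum_jX_jx^j$. So the coefficient of $x^{-1}$ gives the first equation \eqref{eq:rec} on the image of $1-\Pi$, and the second on the image of $\Pi$.

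It remains to show that the dropped term vanishes. The coefficient of $\partial_1^{\nu+1}$ in $K^-XK^+$ is regular. This says that, modulo regular terms,
$$
\sum_n\two{A_1}{B_n}\partial_2^{\nu'-n}\equiv\hbar\,[\Omega x^{-1},\two{\id}{B}].
$$
Multiply by $\Pi$ on both sides. The right-hand side becomes $\hbar[x^{-1},\two{1}{\tr B}]\Pi$. At $x_2=0$ it contains only powers $x^{-j}$ with $j\geq2$. Hence $\tr({A_1}_{(0)}B_n^\tp)=0$.

(b) Here $X_{-1}=0$, and $\Theta$ restricts to $-d/dz$ on the line $w=-z$. So
$$
S(z,-z)=\sum_j\frac1{j!}\Big(-\frac d{dz}\Big)^j\big(T^jA(z)\cdot B(-z)^\tp\big).
$$
This is the symbol of $A\circ B^*$, written with all coefficients to the right of $\partial$. By \eqref{eq:rec} it is scalar and independent of $z$. So it equals its leading term $(-1)^\nu$.
\end{proof}

\subsection{Generalized quasideterminants}

The following theorem is proved in Section \ref{sec:proof}.

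\begin{theorem}\label{thm:dual}
Let $A$ be a monic $N\times N$ operator of $\hbar$-Adler type over any vertex algebra, with $\hbar(1+N\hbar)\neq0$. Then:
\begin{enumerate}[(a)]
\item $A^\vee$ is $\hbar$-dual to $A$;
\item $A^\vee$ is of $\hbar'$-Adler type;
\item $A^{\vee\vee}=A$, and $(AA')^\vee=A^\vee A'^\vee$ for any second such operator $A'$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:quasi}
In the same setting let $I\in\Mat_{N\times M}\mb C$ and $J\in\Mat_{M\times N}\mb C$. Suppose that $I^\tp A^\vee J^\tp$ is monic, for instance that $JI=\id$, and that $\hbar^{-1}+N-M\neq0$. Then $|A|_{IJ}=(I^\tp A^\vee J^\tp)^\vee$ is of $(\hbar^{-1}+N-M)^{-1}$-Adler type.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:dual}, then Theorem \ref{thm:prod}, then Theorem \ref{thm:dual} for size $M$ and parameter $\hbar'$.
\end{proof}

\section{The dual of $\partial+\hbar Q$}\label{sec:aff}

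In this section $k\neq-N$ and
$$
c=-\frac1{k+N},\qquad \mu=-1-Nc=-\frac{k}{k+N}.
$$
For $\hbar=1/k$ and $\nu=1$ these are the parameters $\hbar'$ and $\nu'$.

\subsection{The operators $G$ and $B$}

Define a monic operator $G=\sum G_n\partial^{\mu-n}$ over $V^k$ by
\begin{equation}\label{eq:G}
G_n=E_n+\frac cn(\tr E_n)\id,\qquad E_n=(cQ_{(-1)}-T)G_{n-1}.
\end{equation}
If $\Delta(z)=z^{\mu+1}+\sum_{n\geq1}\frac cn(\tr E_n)z^{\mu+1-n}$, this recursion is equivalent to
\begin{equation}\label{eq:KZ}
(z+T-cQ_{(-1)})G(z)=\Delta(z)\id,\qquad \Delta'(z)=-c\tr G(z).
\end{equation}
It is a form of the Knizhnik--Zamolodchikov equation \cite{KZ84}.

\begin{lemma}\label{lem:ward}
For $a\in\mf{gl}_N$ we have $[a_\lambda G(z)]=G(z+\lambda)a-aG(z)$.
\end{lemma}
\begin{proof}
Let $\sum W_nz^{\mu-n}$ be the left-hand side minus the right-hand side, and let
$$
\sum w_nz^{\mu+1-n}=[a_\lambda\Delta(z)]+c\int_0^\lambda\tr\big(aG(z+\eta)\big)d\eta .
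$$
The second equation \eqref{eq:KZ} gives $(\mu+1-n)w_n=-c\tr W_n$. Clearly $W_0=0$. Let $n\geq1$ and assume $W_m=0$ for $m<n$. By \eqref{eq:aQ} and the non-commutative Wick formula, we have, down to the power $z^{\mu+1-n}$,
\begin{align*}
[a_\lambda Q_{(-1)}G(z)]&=Q_{(-1)}G(z+\lambda)a-aQ_{(-1)}G(z)+(k+N)\lambda aG(z)\\
&\quad+\int_0^\lambda\Big(\tr\big(aG(z+\eta)\big)\id-a\tr G(z+\eta)\Big)d\eta .
\end{align*}
Now apply $[a_\lambda\,\cdot\,]$ to the first equation \eqref{eq:KZ}. The terms $\lambda aG(z)$ cancel because $c(k+N)=-1$. The integral of $a\tr G$ cancels against $(\Delta(z+\lambda)-\Delta(z))a$. What is left at $z^{\mu+1-n}$ is $W_n=w_n\id$. Since $\mu+1=-Nc$, we get $nw_n=0$, and so $W_n=0$.
\end{proof}

Let $B$ be the image of $G$ under the automorphism $a\mapsto-a^\tp$ of $V^k$. It is given by \eqref{eq:G} with $Q$ replaced by $-Q^\tp$, and it satisfies
\begin{equation}\label{eq:wardB}
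[a_\lambda B(z)]=a^\tp B(z)-B(z+\lambda)a^\tp .
\end{equation}
Let $A=\partial+\hbar Q$, with $\hbar=1/k$ if $k\ne0$. Regard $A,G,B$ as operators in a variable $t$, by replacing each coefficient $v$ with $Y(v,t)$. For $n\geq0$ and $\phi=at^n$, formulas \eqref{eq:aQ}, \eqref{eq:wardB} and Lemma \ref{lem:ward} read
\begin{equation}\label{eq:modes}
[a_{(n)},A]=[A,\phi+\hbar\tr\phi],\quad [a_{(n)},G]=[G,\phi],\quad [a_{(n)},B]=[B,-\phi^\tp].
\end{equation}

The next lemma reduces our claims to vacuum expectation values. Let $\ell_0:V^k\to\mb C$ be the projection on the vacuum.

\begin{lemma}\label{lem:vev}
Let $k$ be irrational, and let $\mc N$ be a class of matrix valued series which is closed under linear combinations and composition. Let $X$ be a series whose entries take values in $V^k$. Suppose that $\ell_0(X)\in\mc N$, and that for all $a\in\mf{gl}_N$ and $n>0$ there is $u\in\mc N$ with $a_{(n)}X=[X,u]$. Then $\ell(X)\in\mc N$ for every $\ell$ in the graded dual of $V^k$.
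\end{lemma}
\begin{proof}
The claim is clear for $\ell=\ell_0a^1_{(n_1)}\cdots a^j_{(n_j)}$ with all $n_i>0$. If these functionals did not span the graded dual, there would be a non-zero vector of some weight $n>0$ killed by all positive modes. By the Sugawara formula, $2n(k+N)$ would be an eigenvalue of the Casimir element on a finite dimensional $\mf{sl}_N$-module. These eigenvalues are rational.
\end{proof}

\subsection{$G$ is of $c$-Adler type}

\begin{theorem}\label{thm:G}
For every $k\neq-N$, the operators $G$ and $B$ are of $c$-Adler type.
\end{theorem}
\begin{proof}
It suffices to treat $G$. In a PBW basis the identities to be proved are rational in $k$, with poles only at $k=-N$. So we may assume that $k$ is irrational. We apply Lemma \ref{lem:vev} to $X=\two GG$ and the class of symmetric $c$-regular series, which is closed under composition by Lemma \ref{lem:closed}. By \eqref{eq:modes} we can take $u=\phi(x_1)\otimes\id+\id\otimes\phi(x_2)$. So it is enough to prove
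\begin{equation}\label{eq:vev}
\ell_0\two GG=\fl{H^\mu},
\end{equation}
where $H$ has parameter $c$.

We pass to kernels. Let $u_i=x_i-x_i'$, and replace $\partial_i^{\mu-m}$ by $u_i^{m-\mu-1}\Gamma(-\mu)/\Gamma(m-\mu)$. This map is injective, since $\mu\notin\mb Z$. Composition with $\partial_i$ on the left becomes $\partial/\partial x_i$ at fixed $x'_i$. Composition with $F(x_1,x_2)$ on the right becomes multiplication by $F(x_1',x_2')$, expanded in powers of $u_1,u_2$. In particular, the second equation \eqref{eq:KZ} says that the kernel of $\Delta$ is $c/u$ times the kernel of $\tr G$.

Let $\mc K_{il,hk}$ be the kernel of $\ell_0\two{G_{il}}{G_{hk}}$. Insert \eqref{eq:KZ} in the first variable. The creation part of $Y(Q,x_1)$ is killed by $\ell_0$. Its annihilation part is moved through the second factor by \eqref{eq:modes}. We get
\begin{equation}\label{eq:KZ4}
\frac{\partial\mc K_{il,hk}}{\partial x_1}
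=c\,\frac{\delta_{il}\sum_j\mc K_{jj,hk}}{x_1-x_1'}
+c\,\frac{\delta_{ik}\sum_j\mc K_{jl,hj}}{x_1-x_2'}
-c\,\frac{\mc K_{hl,ik}}{x_1-x_2}.
\end{equation}
We have $\mc K=\sum_{m\geq0}u_1^{Nc+m}\mc K_m$ with $\mc K_0=u_2^{Nc}\id$. Equation \eqref{eq:KZ4} expresses $(Nc+m)\mc K_m-c\,\id\otimes\tr_1\mc K_m$ in terms of $\mc K_{m-1}$. This linear map of $\mc K_m$ has eigenvalues $m$ and $Nc+m$, which are non-zero for $m\geq1$. So the solution is unique.

We look for it in the form
$$
\mc K=(u_1u_2)^{Nc}\big(\varphi(\xi)+\psi(\xi)P\big),\qquad
\xi=\frac{u_1u_2}{(x_1-x_2)(x_1'-x_2')}.
$$
Let $\theta=\xi\,d/d\xi$. We have
$$
\frac{\partial\log\xi}{\partial x_1}=\frac1{u_1}-\frac1x,\qquad
\frac1{x_1-x_2'}-\frac1x=-\frac{\xi}{1-\xi}\Big(\frac1{u_1}-\frac1x\Big).
$$
Therefore \eqref{eq:KZ4} holds if
$$
\theta\varphi=c\psi,\qquad(\theta+Nc)\psi=\xi(\theta\psi-c\varphi).
$$
These equations are solved by $\varphi={}_2F_1(c,-c;-\mu;\xi)$ and $\psi=c^{-1}\theta\varphi$, as in \cite{KZ84}. Comparing coefficients, we find
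$$
\varphi+\psi P={}_2F_1(-cP,1+cP;-\mu;\xi).
$$
On the other hand, $\binom\mu n\fl{\pi_n}=(-\mu)_n(-cP)_n(1+cP)_n/n!$, and the kernel of $x^{-n}\Box^{\mu-n}x^{-n}$ is $(u_1u_2)^{Nc}\xi^n/(-\mu)_n^2$. So by \eqref{eq:H} the kernel of $\fl{H^\mu}$ is also $\mc K$. This proves \eqref{eq:vev}.
\end{proof}

\subsection{$B$ is dual to $\partial+\hbar Q$}

\begin{proposition}\label{prop:AB}
For irrational $k$ and $\hbar=1/k$, the operator $B$ is $\hbar$-dual to $A=\partial+\hbar Q$.
\end{proposition}
\begin{proof}
We apply Lemma \ref{lem:vev} to $X=\two AB$ and the class $\mc M$. By \eqref{eq:modes} we can take $u=u_0+\hbar\tau(x_1)$, where
$$
u_0=\phi(x_1)\otimes\id-\id\otimes\phi(x_2)^\tp,\qquad\tau=\tr\phi .
$$
Both $u_0\Omega$ and $\Omega u_0$ are divisible by $x$, and $\Omega u_0\Omega=(\tau(x_1)-\tau(x_2))\Omega$. Hence, modulo regular terms,
$$
K^-u_0K^+\equiv-\tau'(x_1)\Omega x^{-1},\qquad
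K^-\tau(x_1)K^+\equiv\hbar^{-1}\tau'(x_1)\Omega x^{-1}.
$$
So $u\in\mc M$.

Next, \eqref{eq:modes} gives
$$
\ell_0(X)=\partial_1\partial_2^\mu+\hbar[\Omega x^{-1},\partial_2^\mu]
=\partial_1\partial_2^\mu-\hbar\mu\,\Omega\,x^{-1}\partial_2^{\mu-1}x^{-1}.
$$
We have $\Omega K^+=\Omega\,x\delta x^{-1}$ and $\hbar\mu\delta=\mu\partial_1-\partial_2$. Therefore
\begin{align*}
\ell_0(X)K^+&=\partial_1\partial_2^\mu K^++\Omega\,x^{-1}(\partial_2^\mu-\mu\partial_1\partial_2^{\mu-1})x^{-1}\\
&=\partial_1\partial_2^\mu K^++[\Omega x^{-1},\partial_1\partial_2^\mu]=K^+\partial_1\partial_2^\mu .
\end{align*}
Thus $K^-\ell_0(X)K^+=\delta^2\partial_1\partial_2^\mu$ is regular.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dual}}\label{sec:proof}

It suffices to prove (a) and (b) for the universal operator over $\mc U[(1+N\hbar)^{-1}]$. Each of them asserts that certain elements of this vertex algebra vanish. By Proposition \ref{prop:U}, we may therefore assume that $A$ is the Miura operator \eqref{eq:miura}, with irrational $k$.

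Let $B^{(i)}$ be the operator $B$ of the $i$-th tensor factor. By Proposition \ref{prop:AB} and Lemma \ref{lem:dual}(a), the product $B^{(1)}\cdots B^{(n)}$ is $\hbar$-dual to $A$. By Proposition \ref{prop:unique}(a) it equals $A^\vee$. By Theorems \ref{thm:G} and \ref{thm:prod} it is of $\hbar'$-Adler type. This proves (a) and (b). Claim (c) follows from (a), Lemma \ref{lem:dual}(a,b) and Proposition \ref{prop:unique}(a). \qed

\section{The Lax operator of $W^k(\mf{gl}_N,f)$}

\subsection{Setup and notation}

Let $\mf g=\mf{gl}_N$, and let $f$ have Jordan blocks of sizes $p_1\geq p_2\geq\dots$. Let $r_1$ be the multiplicity of $p_1$, and put $d=p_1-1$. Choose a basis $e_{il}$, $1\leq l\leq p_i$, of $\mb C^N$ with $fe_{il}=e_{i,l+1}$ and $fe_{ip_i}=0$. Let $h\,e_{il}=\frac12(p_i+1-2l)e_{il}$, and grade $\mf g$ by the eigenvalues of $\ad h$.

As in \cite{DSKV16b}, let $I_1$ be the $N\times r_1$ matrix with columns $e_{i1}$, and let $J_1$ be the $r_1\times N$ matrix with rows $e_{ip_1}^\tp$, where $i\leq r_1$. Then
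\begin{equation}\label{eq:IJ}
\mf g_{>0}I_1=0,\quad J_1\mf g_{>0}=0,\quad hI_1=\tfrac d2I_1,\quad J_1h=-\tfrac d2J_1,\quad J_1f^dI_1=\id .
\end{equation}

We recall the definition of $W^k(\mf g,f)$ from \cite{KRW03,KW04}, for $k\neq-N$. Let $\chi(a)=(k+N)\tr(fa)$. The factor $k+N$ amounts to replacing $f$ by a conjugate. Let $\{u_i\}$ be a homogeneous basis of $\mf g_{>0}$. The complex $\mc C$ is the tensor product of $V^k$ with the free odd fields $\varphi_i,\varphi^i$ and the free even fields $\Phi_i$, where $\Phi_i=0$ unless $u_i\in\mf g_{1/2}$. Its differential $d_f$ is the zero mode of
$$
\sum_i:\!\big(u_i+\Phi_i-\chi(u_i)\big)\varphi^i\!:\;+\;\text{(a cubic term in the odd fields)},
$$
and $W^k(\mf g,f)=H(\mc C,d_f)$. With our choice of invariant form, this is $W^k(\mf{sl}_N,f)$ tensored with one free boson.

The complex is graded by conformal weight. A vector of $V^k$ of weight $n$ and $h_{(0)}$-eigenvalue $j$ has conformal weight $n-j$. We use one fact about the cohomology \cite[Thm.~4.1]{KW04}, \cite{DSK06}: it vanishes in negative conformal weights, and its weight zero part is $\mb C1$.

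The classical affine $W$-algebra is defined by means of the homomorphism of differential algebras $\rho$ given by $\rho(a)=\pi_{\leq1/2}(a)+\tr(fa)$, where $\pi_{\leq1/2}$ is the projection on $\mf g_{\leq1/2}$. The operator of De Sole, Kac and Valeri is
$$
L_1(\partial)=\big(J_1(\partial+\rho(Q))^{-1}I_1\big)^{-1}.
$$
Its leading term is $(-1)^d\partial^{p_1}$ \cite[Thm.~4.2]{DSKV16b}.

To speak of classical limits, take $\bar a=-ca$, $a\in\mf g$, as generators of $V^k$. Then
$$
[\bar a_\lambda\bar b]=-c\Big(\overline{[a,b]}+\big((1+Nc)\tr(ab)-c\tr a\tr b\big)\lambda\Big),\qquad\chi(\bar a)=\tr(fa).
$$
This defines a vertex algebra $V_{\mc O}$ over $\mc O=\mb C[c,(1+r_1c)^{-1}]$, whose fibre at $c=0$ is the affine Poisson vertex algebra. Let $\mc Z\subset V_{\mc O}$ be the commutant of $\mf g_{>0}$. An element $v\in\mc Z$ is $d_f$-closed for every $c\neq0$, so it defines a family of elements of $W^k(\mf g,f)$. Its \emph{classical limit} is the element $\rho(v|_{c=0})$ of the classical affine $W$-algebra.

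\subsection{The main theorem}

\begin{theorem}\label{thm:W}
Let $f\in\mf{gl}_N$ be nilpotent and let $k\neq-N$.
\begin{enumerate}[(a)]
\item The coefficients of $I_1^\tp BJ_1^\tp$ are $d_f$-closed. Their classes form a monic $r_1\times r_1$ operator $\bar B$ over $W^k(\mf{gl}_N,f)$, of order $\mu-d$ and of $c$-Adler type.
\item If also $k\neq r_1-N$, then $L=\bar B^\vee$ is a monic operator over $W^k(\mf{gl}_N,f)$ of $\hbar$-Adler type and order $\nu$, with $\hbar,\nu$ given by \eqref{eq:parW}. Its $n$-th coefficient has conformal weight $n$.
\item The coefficients of $L$ are the classes of elements of $\mc Z$, and the classical limit of $L$ is $(-1)^{p_1-1}L_1(\partial)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Let $\hat B_n=I_1^\tp B_nJ_1^\tp$. By \eqref{eq:wardB} and \eqref{eq:IJ}, its entries commute with all currents of $\mf g_{>0}$. So they are $d_f$-closed. Taking classes is a homomorphism of vertex algebras from this commutant to $W^k(\mf g,f)$. Hence $\bar B$ is of $c$-Adler type, by Theorems \ref{thm:G} and \ref{thm:prod}.

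By \eqref{eq:wardB} and \eqref{eq:IJ} again, $h_{(0)}\hat B_n=d\hat B_n$. So $\hat B_n$ has conformal weight $n-d$. Its class is zero for $n<d$ and is a constant matrix for $n=d$.

We compute this constant. The quotient of $\mc C$ by the span of all $u_{(-2)}v$ is the free supercommutative algebra on the generators of $\mc C$, and $d_f$ induces a derivation of it. Let $\omega$ be its character which sends $a\in\mf g$ to $\chi(a)$ and the other generators to $0$. Then $\omega$ kills the image of each generator under $d_f$. Indeed, $d_f\varphi_i$ is $u_i+\Phi_i-\chi(u_i)$ plus a quadratic term in the odd fields, and the other images lie in the ideal generated by the $\varphi^i$. So $\omega\circ d_f=0$, and $\omega$ is defined on cohomology.

Now $\omega(-cQ^\tp)=f^\tp$, and all positive powers of $f$ are traceless. So the recursion \eqref{eq:G} for $B$ gives $\omega(B_n)=(f^\tp)^n$. Hence $\omega(\hat B_d)=(J_1f^dI_1)^\tp=\id$, and $\bar B$ is monic of order $\mu-d$.

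(b) Apply Theorem \ref{thm:dual} to $\bar B$, with size $r_1$ and parameter $c$. Here $\gamma=-(1+r_1c)^{-1}$. The new parameter is $\gamma c=(k+N-r_1)^{-1}$, and the new order is
$$
\gamma(\mu-d)=\frac{p_1+Nc}{1+r_1c}=p_1-\frac{N-r_1p_1}{k+N-r_1}.
$$
The claim on weights holds because the recursion \eqref{eq:rec} is homogeneous.

(c) By \eqref{eq:G}, the entries of $\hat B_n$ lie in $\mc Z$. Let
$$
\tilde B=\partial^{\mu-d}+\sum_{n>d}\hat B_n\partial^{\mu-n}.
$$
Since $\mu-d$ and $\gamma^{\pm1}$ lie in $\mc O$, the operator $\tilde L=\tilde B^\vee$ is defined over $\mc Z$. By (a), its class is $L$ for every $c\neq0$.

At $c=0$, the recursion for $B$ becomes $(z+T-\bar Q^\tp)B(z)=\id$. So $B=-\big((\partial+\bar Q)^{-1}\big)^*$ there, and $\rho(I_1^\tp BJ_1^\tp)=-(L_1^{-1})^*$. This operator is monic of order $-p_1$, so it equals $\rho(\tilde B|_{c=0})$. Finally $\gamma=-1$ at $c=0$, and Proposition \ref{prop:unique}(b) gives $\rho(\tilde L|_{c=0})=(-1)^{p_1-1}L_1$.
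\end{proof}

\begin{corollary}
For every nilpotent $f$ and every $k\neq-N,\,r_1-N$, the operator $L$ defines a homomorphism from the $r_1\times r_1$ matrix $W_{1+\infty}$ algebra with parameters \eqref{eq:parW} to $W^k(\mf{gl}_N,f)$. Its image in the Zhu algebra, defined as in Proposition \ref{prop:zhu}, is an operator of Yangian type.
\end{corollary}

\section{Examples}

\subsection{Example 1: structure constants of $W_n$ and of matrix $W_{1+\infty}$}

By Example \ref{ex:A}, the coefficients of the Miura operator \eqref{eq:miura} satisfy \eqref{eq:ope} with $\nu=n$. For $N=1$ they are the generators of \cite{FL88}, and for general $N$ those of \cite{AM17}. Formula \eqref{eq:ope} is the bilocal form of the OPE conjectured in \cite{Pro15,EP19}. By \eqref{eq:D}, its coefficients are polynomials in $\nu$ and $\hbar P$, independent of $N$. They also have the shift symmetry observed there,
$$
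D^{a+1,b+1}_{m+1,n+1}(\nu+1)=D^{ab}_{mn}(\nu).
$$

The inverse coefficients $C^{ab}_{mn}$ give $\two{A_m}{A_n}=\sum F_{ab}C^{ab}_{mn}x^{a+b-m-n}$ with regular $F_{ab}$. They are all obtained in closed form from \eqref{eq:H}. Indeed, for $l\geq1$,
$$
\fl{y_1^{t+l}y_2^t}=(\partial_1+\hbar Px^{-1})\fl{h_{l-1}H^t}-\fl{h_{l-2}H^{t+1}},
$$
where $h_{-1}=0$ and $h_l=\sum_{0\le j\le l/2}(-1)^j\binom{l-j}j(\partial_1+\partial_2)^{l-2j}H^j$. The same holds with the indices $1,2$ exchanged. For instance, the central terms are
$$
C^{00}_{mn}=\sum_{l=0}^{\min(m,n)}(-1)^{m-l}\binom\nu l\binom{\nu-l}{m-l}\binom{\nu-l}{n-l}(l)_{m+n-2l}\prod_{j=0}^{l-1}\big(g-j(j+1)\big),
$$
with $g=\hbar^2+\hbar P$. In particular $C^{00}_{22}=\frac12\nu(\nu-1)g(g+2-4\nu)$. We have not carried out a term by term comparison with the particular multiple sums proposed in \cite{Pro15,EP19}.

\subsection{Example 2: principal and rectangular nilpotents}

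If $N=r_1p_1$, then \eqref{eq:parW} gives $\nu=p_1$ and $\hbar^{-1}=k+r_1(p_1-1)$. These are the order and the parameter of the Miura operator of \cite{FL88,AM17}. For $f=0$ and irrational $k$, Proposition \ref{prop:AB} and Theorem \ref{thm:dual}(c) give $L=\partial+Q/k$. By continuity the same holds for all $k\neq0,-N$.

\subsection{Example 3: constrained KP operators}

Let $f$ have $r_1$ blocks of size $p_1>1$ and $q$ blocks of size $1$. Then $L_1(\partial)$ is the operator whose Dirac reduction gives the matrix constrained KP hierarchy \cite[Sec.~7.5]{DSKV16b}. Its quantization $L$ has order $p_1-q/(k+N-r_1)$.

The analogue for $p_1=1$ is the quasideterminant $|\partial+Q/k|_{IJ}$ of Corollary \ref{cor:quasi}, where $I=J^\tp$ is the inclusion of the first $M$ coordinates and $k\neq0,-N,M-N$. It has parameter $(k+N-M)^{-1}$ and order $k/(k+N-M)$. By \eqref{eq:wardB}, its coefficients commute with the currents of the complementary block $\mf{gl}_{N-M}$. So it gives explicit fields of every weight in this coset of $V^k$, with all their OPE given by \eqref{eq:qadler}.

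\end{document}
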